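\documentclass[twocolumn,amsmath,amssymb,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\al}{\bar\alpha}
\newcommand{\bt}{\bar\beta}
\newcommand{\mto}{\rightharpoonup}

\begin{document}

\title{Late-time evolution of a two-scalar-field cosmological model without averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the future of every expanding flat universe in a model where dark matter is a massive scalar field $\xi$, coupled to a dark-energy field $\phi$ through a factor $e^{-\alpha\kappa\phi}$ in the kinetic term and a factor $e^{-\beta\kappa\phi}$ in the potential. Earlier analyses of this model replaced $\xi$ by dust. We use the exact field equations, for all $\alpha>0$ and all $\beta$, both without and with baryons and radiation. For the two fields alone, the oscillations of $\xi$ become infinitely fast compared with the expansion if and only if $0<\beta<\alpha+\sqrt6$. The attractors of the averaged system then attract all exact solutions. For $\beta<0$ the oscillations stop and $\xi$ freezes. For $\beta>\alpha+\sqrt6$ the kinetic attractor of the averaged system is in fact a saddle, and almost every solution tends to a scaling solution with $|\xi|\to\infty$. With baryons, the fast oscillations persist if and only if $\beta>0$, and dark matter keeps a constant share of the energy only for $\beta\leq\alpha$. Whenever the fast oscillations persist, we bound the error of the dust law uniformly over the entire future.
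\end{abstract}

\maketitle

\section{Introduction}

The expansion of the Universe is accelerating \cite{riess,perlmutter}, and most of its energy resides in two components, dark energy and dark matter, whose nature is unknown. Scalar fields can describe both. A field rolling down a shallow potential drives acceleration, while a field oscillating rapidly in a quadratic well gravitates like dust.

S\'a \cite{sa2020} combined these two mechanisms, together with inflation, in the action\footnote{We use natural units, with $\kappa=\sqrt{8\pi G}$.}
\begin{align}
S=\int d^4x\sqrt{-g}\,\Big[&\frac{R}{2\kappa^2}-\frac12(\nabla\phi)^2-\frac12e^{-\alpha\kappa\phi}(\nabla\xi)^2\nonumber\\
&-e^{-\beta\kappa\phi}V(\xi)\Big],\label{action}
\end{align}
with $V(\xi)=V_a+\frac12m^2\xi^2$. In Ref.~\cite{sa2021} he averaged over the oscillations of $\xi$, omitted baryons and radiation, and classified the solutions of the resulting planar system. For each $(\alpha,\beta)$, exactly one of five critical points, A to E, is stable. The same system was later confronted with data \cite{dagostino}. It is a form of coupled quintessence, whose critical points are also known in the presence of baryons \cite{clw,amendola,tocchini}. Fluid descriptions of this kind are common in recent work on axio-dilaton dark sectors \cite{smith,anderson}.

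Averaging requires the oscillation frequency to be much larger than the Hubble rate. In this model the frequency depends on $\phi$, so the condition may hold today and fail later. The averaged system therefore cannot, by itself, determine the future of the model.

Global results are available for neighboring problems. Alho, Lim, and Uggla \cite{alu} found monotonic functions for one exponential field and an uncoupled fluid. Averaging theorems such as those of Refs.~\cite{ahu,leon} use the smallness of the Hubble rate relative to the frequency, which here has to be proved. For $m=0$, the critical points are known \cite{sonner,cicoli}, and Shiu, Tonioni, and Tran \cite{stt} proved convergence in a range that includes $\beta<0$. They also argued that this conclusion should survive a potential for $\xi$ if its initial velocity is small.

The closest work is that of Grimm, van de Heisteeg, and Revello \cite{ghr,revello}, who studied axion-scalar pairs with polynomial potentials and no fluids. Their class contains the model~(\ref{action}) when $\beta>\alpha$. For single-sector potentials, which here means $V_a=0$, they found both fixed points and forever oscillating solutions. They also found that, under further conditions, a subleading term such as $V_a$ removes the oscillating solutions in favor of a fixed point, which here is D. We shall see that in the present model this happens only for $\beta(\alpha+\beta)\leq6$.

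In this article we give the late-time limit of every exact solution, for all $\alpha>0$ and all $\beta$, including the bifurcation values. We do so for the two fields alone and also in the presence of baryons and radiation. Nothing is assumed about the initial amplitude, velocity, or frequency of $\xi$. The result proves that the late-time classification of Ref.~\cite{sa2021} holds for the exact equations in a sharply delimited range, and replaces it outside that range.

Section~\ref{model} presents the field equations. The results are stated in Sec.~\ref{ds}, proved in Appendix~\ref{app}, and interpreted in Sec.~\ref{cosmo}. Section~\ref{concl} concludes.

\section{Two-scalar-field cosmological model}\label{model}

Consider a flat Friedmann--Lema\^{\i}tre--Robertson--Walker metric with scale factor $a$ and $H=\dot a/a>0$. We allow for baryons and radiation that are minimally coupled to this metric, so that $\rho_b\propto a^{-3}$ and $\rho_r\propto a^{-4}$. The field equations are
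\begin{align}
&\ddot\xi+(3H-\alpha\kappa\dot\phi)\dot\xi+m_{\rm eff}^2\,\xi=0,\label{xieq}\\
&\ddot\phi+3H\dot\phi+\tfrac12\alpha\kappa e^{-\alpha\kappa\phi}\dot\xi^2=\beta\kappa e^{-\beta\kappa\phi}V,\\
&3H^2=\kappa^2(\rho_\phi+\rho_\xi+\rho_b+\rho_r),
\end{align}
where $m_{\rm eff}=me^{(\alpha-\beta)\kappa\phi/2}$ and, as in Ref.~\cite{sa2021},
\begin{align}
\rho_\phi&=\tfrac12\dot\phi^2+V_ae^{-\beta\kappa\phi},\\
\rho_\xi&=\tfrac12e^{-\alpha\kappa\phi}\dot\xi^2+\tfrac12m^2e^{-\beta\kappa\phi}\xi^2 .
\end{align}

We take $V_a>0$, $m>0$, and $\alpha>0$. Negative $\alpha$ is covered by the reflection $(\phi,\alpha,\beta)\to-(\phi,\alpha,\beta)$. We discard the solutions with $\xi\equiv0$, which contain no dark matter. Since Eq.~(\ref{xieq}) is linear in $\xi$, we then have $\rho_\xi>0$ at all times.

Two versions of the model will be treated. The \emph{pure model}, which is that of Ref.~\cite{sa2021}, has $\rho_b=\rho_r=0$. The \emph{model with baryons} has $\rho_b>0$ and $\rho_r\geq0$.

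Averaging over the oscillations leads to the dust law
\begin{equation}
\rho_\xi^{\rm dust}=\rho_{\xi,0}\Big(\frac{a_0}{a}\Big)^3e^{(\alpha-\beta)\kappa(\phi-\phi_0)/2},\label{dust}
\end{equation}
where the subscript $0$ refers to an arbitrary initial time. We shall not assume this law, but determine when it holds.

\section{Dynamical-system analysis}\label{ds}

In addition to the usual variables \cite{clw},
\begin{equation}
x=\frac{\kappa\dot\phi}{\sqrt6H},\qquad y=\frac{\kappa\sqrt{V_a}\,e^{-\beta\kappa\phi/2}}{\sqrt3H},
\end{equation}
we introduce three variables for the oscillator,
\begin{equation}
u=\frac{\kappa e^{-\alpha\kappa\phi/2}\dot\xi}{\sqrt6H},\quad
v=\frac{\kappa me^{-\beta\kappa\phi/2}\xi}{\sqrt6H},\quad
\omega=\frac{m_{\rm eff}}{H}.
\end{equation}
The density parameters $\Omega_i=\kappa^2\rho_i/3H^2$ satisfy $\Omega_\xi=u^2+v^2$ and
\begin{equation}
x^2+y^2+u^2+v^2+\Omega_b+\Omega_r=1.\label{constraint}
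\end{equation}
Let $\al=\sqrt{3/2}\,\alpha$ and $\bt=\sqrt{3/2}\,\beta$, and let a prime denote the derivative with respect to $\tau=\ln(a/a_0)$. The field equations become
\begin{subequations}\label{DS}
\begin{align}
x'&=(\epsilon-3)x-\al u^2+\bt(y^2+v^2),\label{DSx}\\
y'&=(\epsilon-\bt x)y,\\
u'&=(\epsilon-3+\al x)u-\omega v,\label{DSu}\\
v'&=(\epsilon-\bt x)v+\omega u,\\
\omega'&=[\epsilon+(\al-\bt)x]\,\omega,\\
\Omega_b'&=(2\epsilon-3)\Omega_b,\qquad\Omega_r'=(2\epsilon-4)\Omega_r,
\end{align}
\end{subequations}
where
\begin{equation}
\epsilon=-\frac{H'}{H}=3x^2+3u^2+\tfrac32\Omega_b+2\Omega_r\in[0,3].
\end{equation}
The effective equation-of-state parameter is $w_{\rm eff}=\frac23\epsilon-1$.

All variables except $\omega$ are bounded, and so is $\omega'/\omega$. Hence every solution exists for all $\tau\geq0$, with $y>0$ and $\omega>0$, and $t\to\infty$ as $\tau\to\infty$. The planar system of Ref.~\cite{sa2021} results from the formal substitution $u^2=v^2=\Omega_\xi/2$ in the equations for $x$ and $y$.

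When $\xi$ oscillates, $w_{\rm eff}$ need not converge. We therefore say that a function $G(\tau)$ has \emph{mean limit} $G_*$, and write $G\mto G_*$, if for every $s>0$
\begin{equation}
\lim_{\tau\to\infty}\frac1s\int_\tau^{\tau+s}G\,d\tau=G_* .
\end{equation}

The final states are listed in Table~\ref{states}, in terms of
\begin{equation}
\ell=\frac{\beta-\alpha}{\sqrt6},\quad c=\frac{\sqrt6}{\alpha+\beta},\quad
\beta_1=\frac{\sqrt{\alpha^2+24}-\alpha}{2}.
\end{equation}
Points A to E are those of Ref.~\cite{sa2021}. Point S is the scaling solution of $\phi$ with the baryons \cite{clw}. On the line M, baryons and dark matter share the role of the fluid in that solution.

The remaining states have no counterpart in the averaged system. At D$_*$ and S$_*$, the field $\xi$ is frozen at a value $\xi_\infty$ and supplies a fraction
\begin{equation}
f=\frac{m^2\xi_\infty^2}{2V_a+m^2\xi_\infty^2}\label{frac}
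\end{equation}
of the potential energy. The points F$_\pm$ exist for $\ell>1$. Their coordinate $x_F$ is the root in $(0,1)$ of
\begin{equation}
x_F+\frac1{x_F}=\frac{\beta^2-\alpha^2+6}{\sqrt6\,\beta}.\label{xF}
\end{equation}
With $z_F=\sqrt{\ell/x_F-1}$, their other coordinates are
\begin{equation}
y=0,\quad u=\pm z_Fx_F,\quad v=\pm\sqrt{1-\ell x_F},\quad\omega=\frac{\al|v|}{z_F}.\label{Fcoord}
\end{equation}
They belong to the family of nongeodesic scaling solutions found for $V_a=0$ in Refs.~\cite{tolley,ghr}.

\begin{table*}
\renewcommand{\arraystretch}{1.5}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{cccccc}
\hline\hline
State & $x$ & $y^2$ & $\Omega_\xi$ & $\Omega_b$ & $\bar w$\\ \hline
A & $1$ & $0$ & $0$ & $0$ & $1$\\
B & $-1$ & $0$ & $0$ & $0$ & $1$\\
C & $\ell$ & $0$ & $1-\ell^2$ & $0$ & $\ell^2$\\
D & $\frac{\beta}{\sqrt6}$ & $1-\frac{\beta^2}{6}$ & $0$ & $0$ & $\frac{\beta^2}{3}-1$\\
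D$_*$ & $\frac{\beta}{\sqrt6}$ & $(1-f)\big(1-\frac{\beta^2}{6}\big)$ & $f\big(1-\frac{\beta^2}{6}\big)$ & $0$ & $\frac{\beta^2}{3}-1$\\
E & $c$ & $\frac{6+\alpha^2-\beta^2}{(\alpha+\beta)^2}$ & $\frac{2(\alpha\beta+\beta^2-6)}{(\alpha+\beta)^2}$ & $0$ & $\frac{\beta-\alpha}{\alpha+\beta}$\\
F$_\pm$ & $x_F$ & $0$ & $1-x_F^2$ & $0$ & $2\ell x_F-1$\\
S & $\frac{\sqrt6}{2\beta}$ & $\frac{3}{2\beta^2}$ & $0$ & $1-\frac{3}{\beta^2}$ & $0$\\
S$_*$ & $\frac{\sqrt6}{2\beta}$ & $\frac{3(1-f)}{2\beta^2}$ & $\frac{3f}{2\beta^2}$ & $1-\frac{3}{\beta^2}$ & $0$\\
M & $\frac{\sqrt6}{2\beta}$ & $\frac{3}{2\beta^2}$ & $\nu\big(1-\frac{3}{\beta^2}\big)$ & $(1-\nu)\big(1-\frac{3}{\beta^2}\big)$ & $0$\\
\hline\hline
\end{tabular}
\caption{\label{states}Final states of the exact system~(\ref{DS}). Here $\bar w$ is the mean limit of $w_{\rm eff}$. The constants $f\in[0,1)$ and $\nu\in(0,1)$ depend on the solution.}
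\end{table*}

\begin{table}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\hline\hline
Range & Final state & Limit of $\omega$\\ \hline
\multicolumn{3}{c}{\emph{Pure model}}\\
$\beta\leq-\sqrt6$ & B & $0$\\
$-\sqrt6<\beta<0$ & D$_*$ & $0$\\
$\beta=0$ & D & finite\\
$0<\beta\leq\beta_1$ & D & $\infty$\\
$\beta_1<\beta\leq\sqrt{\alpha^2+6}$ & E & $\infty$\\
$\sqrt{\alpha^2+6}<\beta<\alpha+\sqrt6$ & C & $\infty$\\
$\beta=\alpha+\sqrt6$ & A & finite\\
$\beta>\alpha+\sqrt6$, generic & F$_\pm$ & finite\\
$\beta>\alpha+\sqrt6$, exceptional & A & $0$\\ \hline
\multicolumn{3}{c}{\emph{Model with baryons}}\\
$\beta<-\sqrt3$ & S$_*$ & $0$\\
$-\sqrt3\leq\beta<0$ & D$_*$ & $0$\\
$\beta=0$ & D & finite\\
$0<\beta\leq\min\{\beta_1,\sqrt3\}$ & D & $\infty$\\
$\beta_1<\beta<\alpha$ & E & $\infty$\\
$\beta=\alpha>\sqrt3$ & M & $\infty$\\
$\beta>\max\{\alpha,\sqrt3\}$ & S & $\infty$\\
\hline\hline
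\end{tabular}
\caption{\label{fates}Future of the solutions. For each model the ranges cover the half-plane $\alpha>0$. ``Finite'' means finite and positive.}
\end{table}

Our main result is the following.

\begin{theorem}\label{main}
For every solution, $(x,y^2,\Omega_\xi,\Omega_b)$ converges as $\tau\to\infty$ to the state specified by Tables~\ref{states} and~\ref{fates}. Moreover, $\Omega_r\to0$, $w_{\rm eff}\mto\bar w$, and $\omega$ has the limit given in Table~\ref{fates}. In addition:

(a) For $\beta<0$, the field $\xi$ has finitely many zeros in $\tau\geq0$ and tends to a finite value $\xi_\infty$. In the ranges of D$_*$ and S$_*$, we have $\xi_\infty\neq0$ for almost all initial data, except possibly at $\beta=-\sqrt3$ in the model with baryons.

(b) In the pure model with $\beta>\alpha+\sqrt6$, the solutions that tend to A form a set of codimension one. All others tend to F$_\pm$, with $\xi\to\pm\infty$.
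\end{theorem}

In the cases where $\omega\to\infty$, the dust law is accurate for all future times.

\begin{theorem}\label{unif}
Suppose that $0<\beta<\alpha+\sqrt6$ in the pure model, or that $\beta>0$ in the model with baryons. There are constants $K,\delta>0$, depending only on $\alpha$, $\beta$, $y_0$, and $\Omega_{b,0}$, such that for all $\tau\geq0$
\begin{gather}
\omega(\tau)\geq K^{-1}\omega_0\,e^{\delta\tau},\label{growth}\\
\big|\ln\big(\rho_\xi/\rho_\xi^{\rm dust}\big)\big|\leq K/\omega_0 .\label{error}
\end{gather}
Here $\rho_\xi^{\rm dust}$ is evaluated along the exact solution. The ratio $\rho_\xi/\rho_\xi^{\rm dust}$ converges to a positive limit.
\end{theorem}

The proofs rest on the evolution equation for $a^3H(1-kx)$, with $k$ a constant. This equation contains neither $\omega$ nor $dV/d\xi$, so it remains useful whether or not the field oscillates. For a suitable $k$, it yields the bound~(\ref{growth}) without any averaging. That bound then controls the adiabatic invariant of the oscillator, and the two estimates together force convergence.

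\section{Cosmological solutions}\label{cosmo}

We begin with the pure model in the range $0<\beta<\alpha+\sqrt6$. There, the attractors C, D, and E of Ref.~\cite{sa2021} attract every exact solution, including those in which $\xi$ starts overdamped or far from its minimum. In particular, the additional dimensions of the exact system contain no other attractor.

The three points differ in the fate of the amplitude $\xi_{\max}$ of the oscillations, which is given by $\Omega_\xi/y^2=m^2\xi_{\max}^2/2V_a$. It tends to zero at D and diverges at C. At E, for $\beta<\sqrt{\alpha^2+6}$, it tends to a value independent of the initial data,
\begin{equation}
\xi_{\max}^2\to\frac{4V_a}{m^2}\,\frac{\alpha\beta+\beta^2-6}{6+\alpha^2-\beta^2}.
\end{equation}
Thus $\xi$ never settles at its minimum in this scaling regime.

For $\beta<0$, the field $\phi$ rolls toward $-\infty$ and $m_{\rm eff}$ falls faster than $H$. The oscillations stop, however large $\omega_0$ may be. At D$_*$ the expansion law is the same as at D, but $\Omega_\xi$ generically tends to a positive constant. What remains of the dark matter has become part of the dark energy.

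This affects solutions identified as viable in Ref.~\cite{sa2021}, since the strip $|\alpha-\beta|\lesssim1$ adopted there contains negative values of $\beta$. The effect is, however, remote. At D$_*$ one has $\omega=a^{\alpha\beta/2+o(1)}$, which suggests that freezing takes about $2\ln\omega_0/|\alpha\beta|$ $e$-folds. For a heavy field we therefore expect $f$ to be very small, with no consequence for present observations.

For $\beta>\alpha+\sqrt6$, averaging gives the wrong expansion law. Near point A the ratio $\omega$ decays, and once the oscillations stop the kinetic energy of $\xi$ grows relative to that of $\phi$. The solution then leaves A and tends to F$_\pm$, where $|\xi|\propto e^{\alpha\kappa\phi/2}$ and $0<w_{\rm eff}<1$. For example, $\alpha=1$ and $\beta=4$ give
\begin{equation}
w_{\rm eff}\to\frac{13-\sqrt{57}}{8}\approx0.68,\qquad\Omega_\xi\to1-x_F^2\approx0.53,
\end{equation}
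whereas the averaged system predicts $w_{\rm eff}\to1$ and $\Omega_\xi\to0$.

Let us now include baryons. Any positive amount of them eliminates the final states with $\bar w>0$. The mean limit of $\epsilon$ is
\begin{equation}
\bar\epsilon=\begin{cases}
\min\Big\{\dfrac{\beta^2}{2},\dfrac{3\beta}{\alpha+\beta},\dfrac32\Big\},&\beta>0,\\[3mm]
\min\Big\{\dfrac{\beta^2}{2},\dfrac32\Big\},&\beta\leq0.
\end{cases}\label{epsbar}
\end{equation}
Hence $a=t^{1/\bar\epsilon+o(1)}$ for $\beta\neq0$, while for $\beta=0$ the Universe approaches de Sitter space. With or without baryons, the late expansion is accelerated in the mean if and only if $|\beta|<\sqrt2$ or $0<\beta<\alpha/2$.

Reference~\cite{sa2021} divided the viable solutions into two categories. In the first, acceleration is permanent and $\Omega_\xi\to0$. This is confirmed for $\beta\geq0$, and must be modified by the frozen remnant for $\beta<0$. In the second, acceleration is temporary and $\Omega_\phi/\Omega_\xi$ tends to a positive constant. Once baryons are treated as a separate component, such a constant ratio is reached only for $\beta\leq\alpha$. For $\beta>\max\{\alpha,\sqrt3\}$ the dark matter disappears, and baryons end up with a fraction $1-3/\beta^2$ of the energy.

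Part of these results does not depend on the potential being quadratic. For any smooth $V(\xi)\geq V_a>0$, define $v^2=\kappa^2e^{-\beta\kappa\phi}(V-V_a)/3H^2$. The equations for $x$, $y$, $\Omega_b$, and $\Omega_r$ keep their form, and they are all that is used in the Appendix to obtain the limits of $x$ and $\epsilon$ at D, D$_*$, S, S$_*$, and M. In the parameter ranges of these states, the late-time expansion law is therefore the same for all such potentials.

\section{Conclusions}\label{concl}

We have classified the futures of all expanding flat solutions of the model~(\ref{action}) directly from the field equations. Every solution approaches one of the states of Table~\ref{states}, as specified in Table~\ref{fates}.

The fast oscillations that justify the dust description persist precisely for $0<\beta<\alpha+\sqrt6$ in the pure model, and precisely for $\beta>0$ in the model with baryons. In these ranges the relative error of the dust law is of order $H_0/m_{{\rm eff},0}$ forever. For negative $\beta$ the dark-matter field freezes. For $\beta>\alpha+\sqrt6$ in the pure model it generically runs away, and the expansion law differs from the averaged prediction.

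Our analysis is classical and homogeneous. It does not cover $\alpha=0$ or a universe with radiation but no baryons. The stability of the oscillating final states against inhomogeneous perturbations is a separate question, which we leave open.

\appendix
\section{Global convergence to the final states}\label{app}

In this Appendix we prove Theorems~\ref{main} and~\ref{unif}. The positive constants $K$ and $\delta$ may change from line to line. In every derivation of the bound~(\ref{growth}) they depend only on $\alpha$, $\beta$, $y_0$, and $\Omega_{b,0}$. Elsewhere they may depend on the solution.

Two elementary facts are used throughout. First, an integrable function has mean limit zero, and so does the derivative of a convergent function. Second, a Lipschitz function with a mean limit converges to it, because it differs from its average over $[\tau,\tau+s]$ by at most $Ks$.

The functions $x$, $y$, $\Omega_\xi$, $\Omega_b$, and $\Omega_r$ are always Lipschitz, since $\omega$ cancels in $\Omega_\xi'$. The functions $u$ and $v$ are Lipschitz whenever $\omega$ is bounded.

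\subsection{General identities}

Let $X=\int_0^\tau x\,d\tau$ and $P=e^{3\tau}H/H_0$. From the definitions,
\begin{gather}
Py=y_0e^{3\tau-\bt X},\qquad P^2\Omega_b=\Omega_{b,0}\,e^{3\tau},\label{quad1}\\
P\omega=\omega_0e^{3\tau+(\al-\bt)X},\qquad\frac{\omega}{\omega_0}=\frac{y}{y_0}\,e^{\al X}.\label{quad2}
\end{gather}
Since $P'=(3-\epsilon)P$, Eqs.~(\ref{constraint}) and~(\ref{DS}) give
\begin{align}
P'&=P\big[3(y^2+v^2)+\tfrac32\Omega_b+\Omega_r\big],\label{Pp}\\
(Px)'&=P\big[\bt(y^2+v^2)-\al u^2\big],\label{Px}\\
(Puv/\omega)'&=P(u^2-v^2).\label{virial}
\end{align}
In particular, $P\geq1$ is nondecreasing.

For a constant $k$ with $|k|<1$, put
\begin{equation}
\mu=3-k\bt,\qquad\eta=1-k^2,\qquad\Delta=X-k\tau .
\end{equation}
Subtract $k$ times Eq.~(\ref{Px}) from Eq.~(\ref{Pp}), and eliminate $y^2+v^2$ with the constraint. The result is
\begin{equation}
[P(1-kx)]'=P\big[\mu(1-x^2)-\mathcal R\big],\label{master}
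\end{equation}
where
\begin{equation}
\mathcal R=[3-k(\al+\bt)]u^2+(\tfrac32-k\bt)\Omega_b+(2-k\bt)\Omega_r .
\end{equation}
The factor $1-kx$ is the one that appears in the single-field monotonic functions of Ref.~\cite{alu}. Using the identity
\begin{equation}
\frac{1-x^2}{1-kx}=1-\frac{k(x-k)}{\eta}-\frac{(x-k)^2}{\eta(1-kx)},
\end{equation}
we integrate Eq.~(\ref{master}) to obtain
\begin{gather}
\ln\frac{P(1-kx)}{1-kx_0}=\mu\tau-\frac{\mu k}{\eta}\Delta-I,\label{lnP}\\
I(\tau)=\int_0^\tau\frac{\mu(x-k)^2/\eta+\mathcal R}{1-kx}\,d\tau .
\end{gather}
Inserting this in Eq.~(\ref{quad1}) gives
\begin{align}
\ln\frac{y}{y_0}&=I-\frac{\bt-3k}{\eta}\Delta+O(1),\label{lny}\\
\frac12\ln\frac{\Omega_b}{\Omega_{b,0}}&=I+\frac{\mu k}{\eta}\Delta+\big(k\bt-\tfrac32\big)\tau+O(1).\label{lnb}
\end{align}
The $O(1)$ terms equal $\ln[(1-kx)/(1-kx_0)]$, so they are bounded in terms of $k$ alone.

We call $k$ \emph{admissible} if $|k|<1$, $\mu>0$, and $k(\al+\bt)\leq3$, and if also $k\bt\leq3/2$ when baryons are present. Then every term of $\mathcal R$ is nonnegative, and $I$ is nonnegative and nondecreasing.

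\begin{lemma}\label{L1}
If $k$ is admissible and $I$ is bounded, then $x\to k$, $\mathcal R\mto0$, and $\epsilon\mto k\bt$. Consequently,
\begin{equation}
3u^2+\tfrac32\Omega_b+2\Omega_r\mto k(\bt-3k).\label{mean}
\end{equation}
\end{lemma}

\begin{proof}
Both $(x-k)^2$ and $\mathcal R$ are integrable, so $x\to k$ and $\mathcal R\mto0$. By Eq.~(\ref{lnP}), the increment of $\ln P$ over $[\tau,\tau+s]$ tends to $\mu s$. Hence $3-\epsilon\mto\mu$.
\end{proof}

The next lemma concerns the usual adiabatic invariant,
\begin{equation}
J=P\Omega_\xi/\omega\;\propto\;\rho_\xi/\rho_\xi^{\rm dust}.
\end{equation}

\begin{lemma}\label{L2}
If the bound~(\ref{growth}) holds, then $u^2-\frac12\Omega_\xi\mto0$, the function $J$ converges to a positive limit, and $|\ln(J/J_0)|\leq K/\omega_0$.
\end{lemma}

\begin{proof}
By Eq.~(\ref{virial}), $u^2-v^2=(uv/\omega)'+(3-\epsilon)uv/\omega$, which gives the first claim. Next, write $u+iv=\sqrt{\Omega_\xi}\,e^{i\theta}$ and $h=(\al+\bt)x-3$. Equations~(\ref{DS}) give
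\begin{equation}
(\ln J)'=h\cos2\theta,\qquad\theta'=\omega-\tfrac12h\sin2\theta .
\end{equation}
It follows that
\begin{equation}
\Big(\ln J-\frac{h\sin2\theta}{2\omega}\Big)'=\frac{\sin2\theta}{2\omega}\Big(h^2\cos2\theta-h'+h\frac{\omega'}{\omega}\Big).
\end{equation}
The functions $h$, $h'$, and $\omega'/\omega$ are bounded in terms of $\alpha$ and $\beta$. The right-hand side is therefore at most $Ke^{-\delta\tau}/\omega_0$ in absolute value, and integration proves the other two claims.
\end{proof}

Theorem~\ref{unif} is thus reduced to the bound~(\ref{growth}), which we prove case by case below. The opposite regime is described by the following lemma.

\begin{lemma}\label{L3}
If $x$ converges to a negative limit, then $\omega\to0$, the field $\xi$ converges, and $\xi$ has finitely many zeros in $\tau\geq0$.
\end{lemma}

\begin{proof}
Here $e^{\al X}$ decays exponentially. By Eq.~(\ref{quad2}) so does $\omega$, and so does $\xi'=(\sqrt6/\kappa)e^{\alpha\kappa\phi/2}u$. Hence $\xi$ converges.

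Between zeros of $\xi$, the ratio $r=\xi'/\xi$ obeys
\begin{equation}
r'=-r^2-(3-\epsilon-2\al x)r-\omega^2 .
\end{equation}
For some $\delta>0$ and all large $\tau$, we have $3-\epsilon-2\al x\geq2\delta$ and $\omega<\delta$. Then $r'>0$ whenever $r=-\delta$. Between two consecutive zeros, $r$ would have to pass from $+\infty$ to $-\infty$, which is now impossible.
\end{proof}

\subsection{Point B}

Consider the pure model with $\bt\leq-3$. By Eqs.~(\ref{Pp}) and~(\ref{Px}),
\begin{equation}
[P(1+x)]'=P\big[(3+\bt)(y^2+v^2)-\al u^2\big]\leq0 .
\end{equation}
If $P\to\infty$, this gives $x\to-1$. If $P$ is bounded, the same equation shows that $u^2$ is integrable, and Eq.~(\ref{Pp}) shows that $y^2+v^2$ is integrable. Thus $1-x^2\to0$, and $x\to\pm1$. The limit $+1$ would imply $y'/y\to3-\bt>0$, contradicting $y\leq1$. Hence $x\to-1$ in all cases, and Lemma~\ref{L3} applies.

\subsection{Points D and D$_*$}

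In the ranges assigned to these points, $k=\bt/3$ is admissible. The coefficient of $\Delta$ in Eq.~(\ref{lny}) vanishes, so $y\leq1$ gives $I\leq K$. By Lemma~\ref{L1}, $x\to k$, and the right-hand side of Eq.~(\ref{mean}) is zero. Hence $u^2\mto0$ and $\Omega_b,\Omega_r\to0$.

Suppose that $\beta>0$. Equation~(\ref{lny}) gives $y\geq y_0/K$, and the Cauchy--Schwarz inequality gives $|\Delta|\leq K\sqrt\tau$. By Eq.~(\ref{quad2}), the bound~(\ref{growth}) holds with $\delta=\al k/2$. Lemma~\ref{L2} then gives $\Omega_\xi\to0$, and the limit is D.

Suppose that $\beta<0$. By Lemma~\ref{L3}, $\omega$ is bounded, so $u\to0$ and $y^2+v^2\to1-k^2$. Since $v^2/y^2=m^2\xi^2/2V_a$ converges, the limit is D$_*$, with $f$ given by Eq.~(\ref{frac}).

Finally, suppose that $\beta=0$. Then $I'=\epsilon$ is integrable, so $H$ has a positive limit. Equation~(\ref{DSx}) reads $3x=-x'+\epsilon x-\al u^2$, so $X$ converges. Therefore $\omega$ has a finite positive limit, and $u\to0$. Now $u'\mto0$, so Eq.~(\ref{DSu}) gives $v\mto0$ and hence $v\to0$. The limit is D.

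\subsection{Points S and S$_*$ and the line M}

Here baryons are present, $\beta^2>3$, and either $\beta<0$ or $\beta\geq\alpha$. The value $k=3/(2\bt)$ is admissible. Both $\bt-3k$ and $\mu k$ have the sign of $\beta$. Since $y\leq1$ and $\Omega_b\leq1$, Eqs.~(\ref{lny}) and~(\ref{lnb}) give
\begin{equation}
I-\frac{\bt-3k}{\eta}\Delta\leq K,\qquad I+\frac{\mu k}{\eta}\Delta\leq K .
\end{equation}
A positive combination of these inequalities eliminates $\Delta$. Thus $I\leq K$, and then $|\Delta|\leq K$ and $y\geq y_0/K$.

Since $\Omega_r/\Omega_b\propto e^{-\tau}$, we have $\Omega_r\to0$. Lemma~\ref{L1} gives $x\to k$ and
\begin{equation}
2u^2+\Omega_b\mto1-3/\beta^2 .
\end{equation}
Unless $\beta=\alpha$, the coefficient of $u^2$ in $\mathcal R$ is positive, and so $u^2\mto0$.

For $\beta>0$, Eq.~(\ref{quad2}) gives the bound~(\ref{growth}) with $\delta=\al k$. Lemma~\ref{L2} then yields $\Omega_\xi+\Omega_b\to1-3/\beta^2$. If $\beta>\alpha$, it also yields $\Omega_\xi\to0$, and the limit is S. If $\beta=\alpha$, the ratio $\Omega_\xi/\Omega_b\propto J$ has a positive limit, and the solution tends to a point of M.

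For $\beta<0$, Lemma~\ref{L3} gives $u\to0$ and the convergence of $v/y$. The limit is S$_*$.

To complete Theorem~\ref{main}(a), note that D$_*$ and S$_*$ are curves of equilibria of the system~(\ref{DS}), parametrized by $v/y$ and contained in the invariant set $u=\omega=0$. On that set $v/y$ is constant, and the other variables obey the single-field equations, with $y^2+v^2$ in the role of $y^2$. The corresponding single-field point is linearly stable with respect to $x$ and $\Omega_b$ \cite{clw}, except at $\beta=-\sqrt3$ when baryons are present. The radiation eigenvalue, when present, is $2k\bt-4<0$. The eigenvalues associated with $u$ and $\omega$ are $k(\al+\bt)-3<0$ and $\al k<0$.

Thus, apart from that exception, all eigenvalues transverse to the curve have negative real part. A neighborhood of such a curve of equilibria is foliated by the stable manifolds of its points, each of codimension one \cite{fenichel}. The solutions with $\xi_\infty=0$ eventually lie in a single leaf, so they form a set of measure zero.

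\subsection{Point E}

In all remaining cases $\beta>\beta_1$, that is, $\bt(\al+\bt)>9$. From now on we take $k=c=3/(\al+\bt)$. Then $0<c<1$, $\mu=\al c$, and $\bt>3c$. This value is admissible in the pure model, and also in the model with baryons when $\beta<\alpha$. Equation~(\ref{lny}) gives
\begin{equation}
\Delta\geq-K .\label{Dlow}
\end{equation}

We first prove the bound~(\ref{growth}). By Eqs.~(\ref{quad2}) and~(\ref{lny}),
\begin{equation}
\ln\frac{\omega}{\omega_0}=\al c\tau+I+\frac{\al-\bt+\bt c^2}{\eta}\Delta+O(1).
\end{equation}
For $\beta\leq\alpha$ the coefficient of $\Delta$ is positive, and the bound follows from Eq.~(\ref{Dlow}).

For $\beta>\alpha$ only the pure model remains to be considered. In that model $\mathcal R=0$, and Eq.~(\ref{master}) becomes
\begin{equation}
[P(1-cx)]'=\al cP(1-x^2).\label{closed}
\end{equation}
Combining this with Eq.~(\ref{quad2}), and using $3\ell=\bt-\al$, we find
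\begin{equation}
\Big(\ln\frac{\omega}{1-cx}\Big)'=\frac{N(x)}{1-cx},\label{omegaN}
\end{equation}
where
\begin{align}
N(x)&=3(1-\ell x)(1-cx)-\al c(1-x^2)\nonumber\\
&=\bt c(1+x^2)-3(\ell+c)x\nonumber\\
&=\tfrac34(1-\ell)(1-c)(1+x)^2\nonumber\\
&\quad+\tfrac34(1+\ell)(1+c)(1-x)^2 .\label{N}
\end{align}
For $0<\ell<1$, the last form shows that $N$ has a positive lower bound on $[-1,1]$. This proves the bound~(\ref{growth}) in the remaining ranges of E and C, and completes the proof of Theorem~\ref{unif}.

By Lemma~\ref{L2}, $\ln J$ is bounded. Writing $\Omega_\xi=J\,(P\omega)/P^2$ and using Eqs.~(\ref{quad2}) and~(\ref{lnP}), we obtain
\begin{equation}
\tfrac12\ln\Omega_\xi=I+\frac{3(c-\ell)}{2\eta}\Delta+\text{bounded terms}.
\end{equation}
In the range of E we have $\beta^2\leq\alpha^2+6$, which is equivalent to $c\geq\ell$. Hence $\Omega_\xi\leq1$ and Eq.~(\ref{Dlow}) imply that $I$ is bounded.

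Lemma~\ref{L1} now gives $x\to c$. If baryons are present, then $c\bt<3/2$, and $\mathcal R\mto0$ gives $\Omega_b,\Omega_r\to0$. Equation~(\ref{mean}) and Lemma~\ref{L2} give $\Omega_\xi\to\frac23c(\bt-3c)$. The limit is E.

\subsection{Point C}

The rest of the Appendix concerns the pure model with $\beta>\beta_1$. Following Ref.~\cite{ghr}, we introduce
\begin{equation}
z=\frac{\al v}{\omega}=\tfrac12\alpha\kappa\,\xi\,e^{-\alpha\kappa\phi/2},\qquad T=x+zu .
\end{equation}
Equations~(\ref{DS}) and (\ref{Pp})--(\ref{virial}) give
\begin{equation}
z'=\al(u-zx),\qquad[P(T-\ell)]'=\al Py^2 .\label{zT}
\end{equation}

\begin{lemma}\label{L4}
(i) We have $T\geq\ell-K/P$, and $(1-x^2)/P$ is integrable.

(ii) If $P$ is bounded, then $x\to1$.

(iii) If $P\to\infty$ and $y^2$ is integrable, then $T\to\ell$.
\end{lemma}

\begin{proof}
The function $P(T-\ell)$ is nondecreasing, which gives the bound on $T$. Put $W=P(1-cx)$, so that $0<W\leq2P$. By Eq.~(\ref{closed}),
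\[
\frac{1-x^2}{P}\leq\frac{4W'}{\al c\,W^2},
\]
and the right-hand side is integrable. This proves (i).

If $P$ is bounded, then $1-x^2$ is integrable, so $x\to\pm1$. The limit $-1$ is excluded by Eq.~(\ref{Dlow}). This proves (ii).

Since $P$ is nondecreasing, Eq.~(\ref{zT}) gives, for $\tau\geq\tau_1$,
\[
|T-\ell|\leq\frac{P(\tau_1)\,|T(\tau_1)-\ell|}{P(\tau)}+\al\int_{\tau_1}^\infty y^2\,d\tau .
\]
Letting $\tau\to\infty$ and then $\tau_1\to\infty$ proves (iii).
\end{proof}

In the range of C we have $c<\ell<1$. We already know that $\omega\to\infty$ and that $\ln J$ is bounded. Therefore $P=J\omega/\Omega_\xi\to\infty$ and $T-x\to0$. By Lemma~\ref{L4}(i), $\liminf x\geq\ell>c$, so $\Delta$ grows at least linearly.

Equations~(\ref{quad1}) and~(\ref{quad2}) give $\Omega_\xi/y^2\propto Je^{(\al+\bt)\Delta}$. Hence $y$ decays exponentially, and Lemma~\ref{L4}(iii) gives $x\to\ell$. Thus $\Omega_\xi\to1-\ell^2$ and, by Lemma~\ref{L2}, $w_{\rm eff}\mto\ell^2$. The limit is C.

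\subsection{Points A and F$_\pm$}

Consider first $\ell=1$. Then $N(x)$ is a positive multiple of $(1-x)^2$, so $\omega/(1-cx)$ is nondecreasing. We claim that it is bounded.

If it were not, then $\omega\to\infty$. Since $|uv|\leq\Omega_\xi/2\leq1-x$, we have $|zu|\leq\al(1-x)/\omega$. Lemma~\ref{L4}(i) would give, for large $\tau$,
\begin{equation}
\tfrac12(1-x)\leq1-T\leq K/P .
\end{equation}
Together with Lemma~\ref{L4}(ii), this implies $x\to1$. Then $(1-x)^2\leq K(1-x^2)/P$ for large $\tau$, which is integrable. By Eq.~(\ref{omegaN}), $\omega$ would be bounded, a contradiction.

The claim and Eq.~(\ref{omegaN}) show that $(1-x)^2$ is integrable. Hence $x\to1$, and $\omega$ has a finite positive limit.

Now let $\ell>1$, and suppose that $P$ is bounded. Then $x\to1$ and $\omega'/\omega\to3(1-\ell)<0$, so the solution converges to the equilibrium $x=1$, $y=u=v=\omega=0$. In the local coordinates $(y,v,\omega,u)$, the eigenvalues there are
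\begin{equation}
3-\bt,\qquad3-\bt,\qquad3(1-\ell),\qquad\al .
\end{equation}
The first three are negative and the last is positive. By the stable manifold theorem, the solutions converging to this point form a three-dimensional set in the four-dimensional phase space.

It remains to treat $\ell>1$ with $P\to\infty$. Put $\delta=(\ell-1)/2$. By Lemma~\ref{L4}(i), for large $\tau$,
\begin{equation}
zu=T-x\geq\delta .\label{zu}
\end{equation}
Thus $z$ keeps its sign, and by the symmetry $\xi\to-\xi$ we may assume that $z\geq\delta$. It follows that $\omega=\al v/z\leq\al/\delta$. Equations~(\ref{quad2}) and~(\ref{Dlow}) then give $y\leq Ke^{-\al c\tau}$, and Lemma~\ref{L4}(iii) gives $T\to\ell$.

Consider the function
\begin{equation}
L=\omega\,(1+z^2)^{-3\ell/(2\al)},
\end{equation}
a version of which appears in Ref.~\cite{ghr} for $V_a=0$. Using $(1+z^2)(x^2+u^2)=T^2+(u-zx)^2$, we find
\begin{equation}
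(\ln L)'=\frac{3(u-zx)^2}{1+z^2}+\frac{3T(T-\ell)}{1+z^2}.\label{Lp}
\end{equation}
By Lemma~\ref{L4}(i) and Eq.~(\ref{zu}), the negative part of the last term is at most
\begin{equation}
\frac{K}{Pz^2}\leq\frac{Ku^2}{\delta^2P}\leq\frac{K(1-x^2)}{\delta^2P},
\end{equation}
which is integrable. Since $L\leq\omega$ is bounded above, $L$ converges to a positive limit, and the first term of Eq.~(\ref{Lp}) is integrable.

The inequalities $L\leq\omega\leq\al/z$ now show that $z$ is bounded above and that $\omega$ is bounded away from zero. So $u-zx$ is Lipschitz and square integrable, and it tends to zero.

The future limit set of the solution is therefore compact, invariant, and contained in $\{y=0,\ T=\ell,\ u=zx\}$. Along any orbit in this set $z$ is constant, by Eq.~(\ref{zT}). Hence $x=\ell/(1+z^2)$ is constant and, since $L$ is constant, so is $\omega$. Equation~(\ref{omegaN}) then requires $N(x)=0$, which is Eq.~(\ref{xF}).

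The two roots of $N$ have product one. The first form in Eq.~(\ref{N}) gives
\begin{align}
N\Big(\frac1{2\ell}\Big)&=c\Big[\frac32\Big(\ell-\frac1{2\ell}\Big)+\frac{\al}{4\ell^2}\Big]>0,\\
N\Big(\frac1\ell\Big)&=-\al c\Big(1-\frac1{\ell^2}\Big)<0 .
\end{align}
Thus there is exactly one root $x_F$ in $(0,1]$, and $1/2<\ell x_F<1$. It determines $z=z_F$ and all the coordinates~(\ref{Fcoord}), so the limit set is the single point F$_+$.

At this point $\epsilon=3\ell x_F$, so $0<w_{\rm eff}<1$. Moreover, $\xi\propto ze^{\al X}\to+\infty$. Solutions with $z<0$ tend to F$_-$. This completes the proof of Theorem~\ref{main}.

\end{document}
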